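\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{\textbf{The Ramsey Multiplicity of Schur-Type Inequalities\\
for Every Number of Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schur-type inequality has the form $a_1x_1+\cdots+a_kx_k<y$, where $k\ge2$
and every $a_i\ge1$. In 2010, Kosek, Robertson, Sabo, and Schaal found the
asymptotic minimum number of monochromatic solutions of $x_1+x_2<y$ in a
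two-coloring of $[n]$. We solve this problem for every Schur-type inequality
and every number $r$ of colors. With $A=a_1+\cdots+a_k$, the minimum is
\[
\frac{n^{k+1}}{(k+1)!\,a_1\cdots a_k}
\Bigl(\sum_{j=0}^{r-1}A^{j(k+1)/k}\Bigr)^{-k}+O(n^k),
\]
and every asymptotically optimal coloring is close to one explicit coloring by
$r$ consecutive blocks. We also obtain a sharp supersaturation theorem for
arbitrary intervals of positive integers, and an exact result for
$x_1+x_2<y$ that holds for all $n$ and $r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many existence theorems in combinatorics have a counting version. Once a
configuration is known to be unavoidable, one wants to know how often it must
occur and which structures contain it least often. In Ramsey theory this leads
to \emph{Ramsey multiplicity}, the least number of monochromatic copies of a
configuration over all colorings of a large host.

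For graphs, the subject began with Goodman's determination of the minimum number
of monochromatic triangles in two colors \cite{Goodman}. Random colorings are
asymptotically optimal there, but Thomason showed that they are not optimal for
$K_4$ \cite{Thomason}. Adding colors makes the problem much harder. The
three-color triangle problem was solved only in 2013, using flag algebras
\cite{CKPSTY}.

Over the integers, Graham, R\"odl, and Ruci\'nski \cite{GRR} asked for the least
number of monochromatic solutions of $x_1+x_2=y$ in a two-coloring of
$[n]=\{1,\dots,n\}$. Robertson and Zeilberger \cite{RZ} and Schoen \cite{Schoen}
showed that the answer is asymptotic to $n^2/11$ for ordered solutions, and
Datskovsky \cite{Datskovsky} gave another proof. Thanatipanonda and Wong
\cite{TW} treated $x_1+ax_2=y$. For progressions, constellations, and other
equations, much of the work has gone into finding colorings that beat the random
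one \cite{BCG,CE,DMPT,PRS}. Matching lower bounds are rare, particularly with
more than two colors.

Kosek, Robertson, Sabo, and Schaal \cite{KRSS} studied multiplicity for the Schur
inequality $x_1+x_2<y$. We consider the following more general family. Fix an
integer $k\ge2$ and a vector $a=(a_1,\dots,a_k)$ of real numbers $a_i\ge1$, and
put
\[
A=a_1+\cdots+a_k,\qquad P=a_1\cdots a_k .
\]
We call
\begin{equation}\label{eq:ineq}
a\cdot x=a_1x_1+\cdots+a_kx_k<y
\end{equation}
a \emph{Schur-type inequality}. For a coloring $\chi$ of a finite set of positive
integers, let $M_a(\chi)$ count the monochromatic ordered tuples
$(x_1,\dots,x_k,y)$ that satisfy \eqref{eq:ineq}. Repeated entries are allowed.
Let $M_a(n,r)$ be the minimum of $M_a(\chi)$ over all $\chi:[n]\to[r]$.

In this notation, the main theorem of \cite{KRSS} gives
\begin{equation}\label{eq:KRSS}
M_{(1,1)}(n,2)=\Bigl(\frac1{6(1+2\sqrt2)^2}+o(1)\Bigr)n^3 .
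\end{equation}
The constant in \cite{KRSS} is half of this one, because the order of the
summands is ignored there. That paper also describes the structure of optimal
two-colorings. Later work on the same inequality has dealt with solutions that
are rainbow or monochromatic \cite{MRWYY}, and with two-colorings of intervals
whose left endpoint is negative \cite{YLMYZ}. For the existence question with
many colors, see Schaal and Wise \cite{SW}. To our knowledge, the asymptotic
value of $M_a(n,r)$ has not been determined in any case with $r\ge3$, or in any
case with $k\ge3$ and $r\ge2$. The general problem reads as follows.

\begin{problem}\label{prob}
For every Schur-type inequality and every number $r$ of colors, find the
asymptotic value of $M_a(n,r)$ and the colorings that attain it.
\end{problem}

Our main theorem solves Problem~\ref{prob}. Put
\[
S_r=\sum_{j=0}^{r-1}A^{j(k+1)/k},
\]
and define $0=z_0<z_1<\cdots<z_r=1$ by
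\begin{equation}\label{eq:breaks}
z_j=Az_{j-1}+\frac{A^{(r-j)/k}}{S_r}\qquad(1\le j\le r).
\end{equation}
The \emph{standard block coloring} of $[n]$ gives color $j$ to the integers $x$
with $\lceil nz_{j-1}\rceil<x\le\lceil nz_j\rceil$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $r\ge1$, and $a_1,\dots,a_k\ge1$. Then
\[
M_a(n,r)=\gamma_r(a)\,n^{k+1}+O_{a,r}(n^k),
\qquad\text{where}\quad
\gamma_r(a)=\frac1{(k+1)!\,P\,S_r^{\,k}} .
\]
Moreover, suppose that colorings $\chi_n:[n]\to[r]$ satisfy
$M_a(\chi_n)\le(\gamma_r(a)+o(1))n^{k+1}$. Then, up to a permutation of the
colors, $\chi_n$ differs from the standard block coloring on $o(n)$ integers.
\end{theorem}

The upper bound is a direct computation. The difficulty in the lower bound is
that color classes may be interleaved, and sorting them into blocks of the same
sizes can increase the count when $k\ge3$. We therefore bound each class
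separately, in the manner of Lagrangian duality. We represent a class by a
density $f$, and its solution count by a functional $\Phi(f)$. Continuous models
of this kind are standard in the subject; see \cite{PRS,BCG,YM}. We then
construct a decreasing weight $\psi$ and a constant $\kappa$ such that
\[
\Phi(f)\ge\int f\psi-\kappa\qquad\text{for every density }f .
\]
The densities of the colors add up to one, so the sum of the right-hand sides
does not depend on the coloring. Equality holds exactly for a one-parameter
family of intervals, and this family contains all the blocks $[z_{j-1},z_j]$.
To prove the inequality, we keep only the solutions whose summands come from an
initial part of the class, and we choose that part by a continuity argument.

Section~\ref{sec:prelim} contains two elementary lemmas.
Section~\ref{sec:model} sets up the continuous model and proves a lower bound for
$\Phi$. The weight is constructed in Section~\ref{sec:weight}, and
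Theorem~\ref{thm:main} is deduced in Section~\ref{sec:colorings}.
Section~\ref{sec:app} gives consequences and an exact result for the Schur
inequality.

\section{Preliminaries}\label{sec:prelim}

The vector $a$ is fixed from now on. Note that $A\ge2$. We write
$v_+=\max\{v,0\}$ and
\[
\theta=A^{-1/k}\in(0,1).
\]

\subsection{A weighted simplex}

For $\nu>0$, let $\Delta_\nu=\{u\in[0,\infty)^k:a\cdot u<\nu\}$. Since every
$a_i\ge1$, we have $\Delta_\nu\subseteq[0,\nu)^k$.

\begin{lemma}\label{lem:simplex}
The volume of $\Delta_\nu$ is $\nu^k/(k!P)$. If $U=(U_1,\dots,U_k)$ is uniform on
$\Delta_\nu$, then
\[
\E[a\cdot U]=\frac{k\nu}{k+1},
\qquad
\Prob(U_i\ge v)=\Bigl(1-\frac{a_iv}{\nu}\Bigr)_+^k\quad(v\ge0).
\]
\end{lemma}

\begin{proof}
The map $(u_i)\mapsto(a_iu_i)$ has determinant $P$ and sends $\Delta_\nu$ to a
simplex of volume $\nu^k/k!$. This gives the volume. It follows that
$\Prob(a\cdot U<w)=(w/\nu)^k$ for $0\le w\le\nu$, which gives the mean. Finally,
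$\{u\in\Delta_\nu:u_i\ge v\}$ is a translate of $\Delta_{\nu-a_iv}$ if
$a_iv<\nu$, and is empty otherwise.
\end{proof}

\subsection{Two inequalities in one variable}

For $t\ge0$, define
\[
\omega(t)=\sum_{i=1}^k\Bigl(a_i-\frac1k\Bigr)(1-a_it)_+^k,
\qquad
\tau(t)=\frac1{1+(A-1)t}.
\]
Then $\omega(t)=0$ for $t\ge1$, and $\tau$ decreases from $1$ to $1/A$ on
$[0,1]$.

\begin{lemma}\label{lem:onevar}
For $0\le t\le1$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\omega(t)\le A\tau(t)-1$;
\item $\tau(t)^{-1}-\tau(t)^{1/k}\ge(A-\theta)t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides vanish at $t=1$, so let $t<1$. Put $b_i=ka_i-1>0$. The average of
the $b_i$ is $A-1$. If $a_it<1$, then Bernoulli's inequality and $a_i\ge1$ give
\[
(1-a_it)^{-k}=\Bigl(1+\frac{a_it}{1-a_it}\Bigr)^k
\ge1+\frac{ka_it}{1-t}=\frac{1+b_it}{1-t}.
\]
Hence $(1-a_it)_+^k\le(1-t)/(1+b_it)$, and this is trivially true also when
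$a_it\ge1$. The function $b\mapsto b/(1+bt)$ is concave on $(0,\infty)$. By
Jensen's inequality,
\[
\omega(t)\le\frac{1-t}{k}\sum_{i=1}^k\frac{b_i}{1+b_it}
\le\frac{(1-t)(A-1)}{1+(A-1)t}=A\tau(t)-1 .
\]

(ii) The left-hand side equals $w-w^{-1/k}$ with $w=1+(A-1)t$, so it is concave
in $t$. Its values at $t=0$ and $t=1$ are $0$ and $A-\theta$.
\end{proof}

\section{A continuous model and a lower bound for one color}\label{sec:model}

A \emph{density} is a measurable function $f:[0,\infty)\to[0,1]$ that vanishes
outside a bounded interval. Densities that agree almost everywhere are
identified. Define
\[
\Phi(f)=k!P\int_{a\cdot x<y}f(x_1)\cdots f(x_k)f(y)\,dx\,dy ,
\]
where all variables range over $[0,\infty)$.

\subsection{Intervals and the passage from colorings to densities}

\begin{lemma}\label{lem:interval}
If $0\le s\le b$, then $\Phi(\one_{[s,b]})=(b-As)_+^{k+1}/(k+1)$.
\end{lemma}

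\begin{proof}
Put $g=b-As$, $x_i=s+u_i$, and $y=b-w$. The inequality $a\cdot x<y$ becomes
$a\cdot u+w<g$, with $u_i,w\in[0,b-s]$. The upper bounds on $u_i$ and $w$ hold
automatically, because $a_i\ge1$ and $g\le b-s$. By Lemma~\ref{lem:simplex},
$\Phi(\one_{[s,b]})=\int_0^{g_+}(g-w)^k\,dw$.
\end{proof}

Let $0\le\ell<n$ be integers, and let $\chi:\{\ell+1,\dots,n\}\to[r]$. The
\emph{densities of $\chi$} are $f_1,\dots,f_r$, where $f_c$ is the indicator
function of the union of the intervals $((x-1)/n,x/n]$ with $\chi(x)=c$. Their
sum is $\one_{[\ell/n,1]}$.

\begin{proposition}\label{prop:transfer}
For every such coloring,
\[
\Bigl|M_a(\chi)-\frac{n^{k+1}}{k!P}\sum_{c=1}^r\Phi(f_c)\Bigr|\le(2A+1)n^k .
\]
\end{proposition}

\begin{proof}
To each monochromatic integer tuple $(x_1,\dots,x_k,y)$ attach the unit cube
\[
(x_1-1,x_1]\times\cdots\times(x_k-1,x_k]\times(y-1,y].
\]
The quantity $\frac{n^{k+1}}{k!P}\sum_c\Phi(f_c)$ is the volume of the set of
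real solutions of \eqref{eq:ineq} in the union of these cubes. On each cube, the
form $a\cdot x-y$ differs by at most $A$ from its value at the integer tuple. If
that value has absolute value greater than $A$, the cube therefore contributes
$1$ when the tuple is a solution and $0$ when it is not. There are at most
$(2A+1)n^k$ other tuples, and each causes an error of at most $1$.
\end{proof}

\subsection{Counting solutions with small summands}

To a density $f$ we attach the following objects:
\[
u(x)=\int_0^xf(z)\,dz,\qquad m=\int_0^\infty f(z)\,dz,\qquad
d\mu=(1-f(z))\,dz,\qquad \eta(x)=\mu([0,x]).
\]
Thus $u(x)$ is the mass of the color class below $x$, and $\eta(x)$ is the mass
of its complement below $x$. Both functions are continuous and nondecreasing, and
$u(x)+\eta(x)=x$.

\begin{lemma}\label{lem:linear}
For every density $f$ and every $\nu$ with $0<\nu\le m$,
\[
\Phi(f)\ge\frac{\nu^{k+1}}{k+1}
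+\nu^k\Bigl(m-\nu-\int_0^\infty\omega\bigl(u(z)/\nu\bigr)\,d\mu(z)\Bigr).
\]
\end{lemma}

\begin{proof}
Integrating out $y$ gives
\[
\Phi(f)=k!P\int f(x_1)\cdots f(x_k)\bigl(m-u(a\cdot x)\bigr)\,dx .
\]
The integrand is nonnegative, so we obtain a lower bound by restricting to
\[
\Omega=\{x:(u(x_1),\dots,u(x_k))\in\Delta_\nu\}.
\]
The map $u$ sends the measure $f(z)\,dz$ to Lebesgue measure on $[0,m]$, and
$\Delta_\nu\subseteq[0,m]^k$. Hence $\Omega$ has mass $\nu^k/(k!P)$ under
$f(x_1)\cdots f(x_k)\,dx$. Let $X$ be distributed according to the normalized
restriction of this measure to $\Omega$, and put $U_i=u(X_i)$. Then $U$ is
uniform on $\Delta_\nu$, and
\begin{equation}\label{eq:restricted}
\Phi(f)\ge\nu^k\bigl(m-\E[u(a\cdot X)]\bigr).
\end{equation}

We have $a\cdot X\ge X_i$ for every $i$, so
$\eta(a\cdot X)\ge\frac1k\sum_i\eta(X_i)$. Since $X_i=U_i+\eta(X_i)$, it follows
that
\[
u(a\cdot X)=a\cdot X-\eta(a\cdot X)
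\le a\cdot U+\sum_{i=1}^k\Bigl(a_i-\frac1k\Bigr)\eta(X_i).
\]
The event $X_i\ge z$ implies $U_i\ge u(z)$. Fubini's theorem and
Lemma~\ref{lem:simplex} therefore give
\[
\E[\eta(X_i)]=\int_0^\infty\Prob(X_i\ge z)\,d\mu(z)
\le\int_0^\infty\Bigl(1-\frac{a_iu(z)}{\nu}\Bigr)_+^k\,d\mu(z).
\]
Consequently,
\[
\E[u(a\cdot X)]\le\frac{k\nu}{k+1}
+\int_0^\infty\omega\bigl(u(z)/\nu\bigr)\,d\mu(z).
\]
The last integral is finite, because $u(z)\ge\nu$ for large $z$. Inserting this
bound in \eqref{eq:restricted} proves the lemma.
\end{proof}

\section{An explicit weight function}\label{sec:weight}

Fix a parameter $\lambda>0$, and put $\beta=\theta/(A-\theta)$. The map
$v\mapsto\lambda v^{-k}-\beta v$ is a smooth bijection from $(0,\infty)$ to $\R$
with negative derivative. Let $h$ be its inverse, so that
\begin{equation}\label{eq:h}
x=\lambda h(x)^{-k}-\beta h(x).
\end{equation}
Then $h$ is positive, smooth, and strictly decreasing, and $h(x)\to0$ as
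$x\to\infty$. For $x\ge0$, define
\[
\psi(x)=h(x)^k,\qquad \Psi(x)=\int_0^x\psi(z)\,dz,\qquad T(x)=Ax+\theta h(x),
\]
and set $\kappa=\lambda\ln A>0$. The function $\Psi$ is strictly concave.

\subsection{Properties of the weight}

\begin{lemma}\label{lem:T}
For $s\ge0$, we have $h(T(s))=\theta h(s)$ and
\[
\Psi(T(s))-\Psi(s)=\kappa+\frac{(\theta h(s))^{k+1}}{k+1}
=\kappa+\Phi(\one_{[s,T(s)]}).
\]
\end{lemma}

\begin{proof}
Write $v=h(s)$. Since $\theta^{-k}=A$ and $\lambda v^{-k}=s+\beta v$,
\[
\lambda(\theta v)^{-k}-\beta\theta v=As+\beta(A-\theta)v=As+\theta v=T(s).
\]
This proves the first claim. The substitution $x=\lambda w^{-k}-\beta w$ now
gives
\[
\int_s^{T(s)}\psi(x)\,dx
=\int_{\theta v}^{v}\Bigl(\frac{k\lambda}{w}+\beta w^k\Bigr)dw
=\lambda\ln A+\frac{\beta(1-\theta^{k+1})v^{k+1}}{k+1}.
\]
Because $\theta^{k+1}=\theta/A$, we have $\beta(1-\theta^{k+1})=\theta^{k+1}$.
The last equality in the statement is Lemma~\ref{lem:interval}.
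\end{proof}

\begin{lemma}\label{lem:compare}
Let $\sigma\ge0$ and $0\le t\le1$. If
\begin{equation}\label{eq:compare}
0\le x\le\frac{\sigma}{\tau(t)}+t\,\theta h(\sigma),
\end{equation}
then $\psi(x)\ge\tau(t)\psi(\sigma)$. The conclusion is strict if the upper bound
in \eqref{eq:compare} is strict.
\end{lemma}

\begin{proof}
Write $\tau=\tau(t)$ and $v=h(\sigma)$. Let $x^*\ge\sigma$ be the point with
$h(x^*)=\tau^{1/k}v$, so that $\psi(x^*)=\tau\psi(\sigma)$. By \eqref{eq:h} and
Lemma~\ref{lem:onevar}(ii),
\[
x^*=\frac{\sigma+\beta v}{\tau}-\beta\tau^{1/k}v
=\frac\sigma\tau+\beta v\bigl(\tau^{-1}-\tau^{1/k}\bigr)
\ge\frac\sigma\tau+t\theta v\ge x .
\]
Both claims follow, since $\psi$ is strictly decreasing.
\end{proof}

\subsection{The weight inequality}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:weight}
Every density $f$ satisfies
\begin{equation}\label{eq:weight}
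\int_0^\infty f(x)\psi(x)\,dx\le\kappa+\Phi(f).
\end{equation}
Equality holds if and only if $f=\one_{[s,T(s)]}$ for some $s\ge0$.
\end{proposition}

\begin{proof}
The intervals $[s,T(s)]$ give equality by Lemma~\ref{lem:T}. If $m=0$, then
\eqref{eq:weight} is strict. Assume that $m>0$, and let
$e_0=\max\{x:u(x)=0\}$.

\medskip
\noindent\emph{Step 1: choosing a cutoff.}
For $e>e_0$, define
\[
s(e)=\int_0^e\tau\bigl(u(z)/u(e)\bigr)\,d\mu(z).
\]
This function is continuous by dominated convergence, and
$\eta(e)/A\le s(e)\le e$. As $e$ decreases to $e_0$, we have $u(e)\to0$, while
$h(s(e))\ge h(e)\to h(e_0)>0$. As $e\to\infty$, we have $u(e)\to m$ and
$\eta(e)\to\infty$, so $h(s(e))\to0$. By the intermediate value theorem, there is
an $e>e_0$ with $u(e)=\theta h(s(e))$.

Fix such an $e$, and write $\nu=u(e)$ and $s=s(e)$. Then $0<\nu\le m$, and
Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:fixed}
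\nu=\theta h(s),\qquad T(s)=As+\nu,\qquad\psi(T(s))=\nu^k .
\end{equation}
For $0\le x\le e$, put
\[
t(x)=\frac{u(x)}\nu\in[0,1],\qquad
\sigma(x)=\int_0^x\tau(t(z))\,d\mu(z).
\]
The function $\sigma$ is Lipschitz and nondecreasing, with $\sigma(0)=0$ and
$\sigma(e)=s$.

\medskip
\noindent\emph{Step 2: the weight missed below the cutoff.}
We claim that
\begin{equation}\label{eq:holes}
\int_0^e\psi\,d\mu\ge\Psi(s).
\end{equation}
Let $0\le x\le e$. Since $\tau(t(z))$ is nonincreasing in $z$, we have
$\sigma(x)\ge\tau(t(x))\eta(x)$. Since $\sigma(x)\le s$, we also have
$\theta h(\sigma(x))\ge\nu$. Therefore
\begin{equation}\label{eq:position}
x=\eta(x)+t(x)\nu\le\frac{\sigma(x)}{\tau(t(x))}+t(x)\,\theta h(\sigma(x)).
\end{equation}
By Lemma~\ref{lem:compare}, $\psi(x)\ge\tau(t(x))\psi(\sigma(x))$. Integrating
with respect to $\mu$, we obtain
\[
\int_0^e\psi\,d\mu\ge\int_0^e\psi(\sigma(x))\sigma'(x)\,dx=\Psi(s).
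\]

\medskip
\noindent\emph{Step 3: comparing the two sides.}
The mass of $f$ above $e$ is $m-\nu$. Put $b=e+m-\nu$. Since $0\le f\le1$ and
$\psi$ is strictly decreasing,
\begin{equation}\label{eq:tail}
\int_e^\infty f\psi\le\int_e^b\psi ,
\end{equation}
with equality only if $f=\one_{[e,b]}$ on $[e,\infty)$. Define $E=b-T(s)$. From
$e-\nu=\mu([0,e])$ and \eqref{eq:fixed}, we get
\[
E=m-\nu-\int_0^e\bigl(A\tau(t(z))-1\bigr)\,d\mu(z).
\]
The concavity of $\Psi$ and \eqref{eq:fixed} give, for either sign of $E$,
\begin{equation}\label{eq:tangent}
\Psi(b)\le\Psi(T(s))+\nu^kE,
\end{equation}
with equality only if $E=0$. Combining \eqref{eq:holes}, \eqref{eq:tail},
\eqref{eq:tangent}, and Lemma~\ref{lem:T}, we find
\[
\int_0^\infty f\psi
\le\Psi(b)-\int_0^e\psi\,d\mu
\le\Psi(T(s))-\Psi(s)+\nu^kE
=\kappa+\frac{\nu^{k+1}}{k+1}+\nu^kE .
\]
On the other hand, $\omega(u(z)/\nu)=0$ for $z\ge e$. Hence
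Lemma~\ref{lem:linear} and Lemma~\ref{lem:onevar}(i) give
\[
\Phi(f)\ge\frac{\nu^{k+1}}{k+1}+\nu^kE .
\]
The last two displays prove \eqref{eq:weight}.

\medskip
\noindent\emph{Step 4: the case of equality.}
Suppose that equality holds in \eqref{eq:weight}. Then it holds in
\eqref{eq:holes}, \eqref{eq:tail}, and \eqref{eq:tangent}. Inequality
\eqref{eq:position} is strict whenever $t(x)>0$ and $\sigma(x)<s$. By
Lemma~\ref{lem:compare}, the set of such $x$ is $\mu$-null. The set
$\{x\in[0,e]:\sigma(x)=s\}$ is also $\mu$-null, because $\tau\ge1/A$ on $[0,1]$.
Thus $\mu((e_0,e])=0$. So $f=\one_{[e_0,e]}$ on $[0,e]$, and $s=e_0$. Equality in
\eqref{eq:tail} now gives $f=\one_{[s,b]}$, and equality in \eqref{eq:tangent}
gives $b=T(s)$.
\end{proof}

\section{From the weight inequality to optimal colorings}\label{sec:colorings}

We now choose $\lambda$ so that $r$ of the extremal intervals tile the interval
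being colored. It costs nothing to allow a general left endpoint $\alpha$ with
$0\le\alpha<A^{-r}$. Define
\begin{equation}\label{eq:general}
g_j=(1-A^r\alpha)\frac{A^{(r-j)/k}}{S_r},\qquad
z_0=\alpha,\qquad z_j=Az_{j-1}+g_j\qquad(1\le j\le r).
\end{equation}
For $\alpha=0$ this agrees with \eqref{eq:breaks}. By the definition of $S_r$,
\begin{equation}\label{eq:sums}
z_r=A^r\alpha+\sum_{j=1}^rA^{r-j}g_j=1,
\qquad
\sum_{j=1}^rg_j^{k+1}=\frac{(1-A^r\alpha)^{k+1}}{S_r^{\,k}} .
\end{equation}

\begin{proposition}\label{prop:continuous}
Let $0\le\alpha<A^{-r}$, and let $f_1,\dots,f_r$ be densities with sum
$\one_{[\alpha,1]}$. Then
\[
\sum_{c=1}^r\Phi(f_c)\ge\frac{(1-A^r\alpha)^{k+1}}{(k+1)S_r^{\,k}} .
\]
Equality holds if and only if $f_1,\dots,f_r$ are the indicator functions of the
intervals $[z_{j-1},z_j]$, in some order.
\end{proposition}

\begin{proof}
Take $\lambda=(g_1/\theta)^k(\alpha+\beta g_1/\theta)$. By \eqref{eq:h}, this
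choice gives $\theta h(z_0)=g_1$. Since $g_{j+1}=\theta g_j$, Lemma~\ref{lem:T}
and induction show that
\[
\theta h(z_{j-1})=g_j,\qquad T(z_{j-1})=z_j\qquad(1\le j\le r).
\]
Applying Lemma~\ref{lem:T} to each block, we obtain
\[
\int_\alpha^1\psi=r\kappa+\sum_{j=1}^r\frac{g_j^{k+1}}{k+1}.
\]
Summing \eqref{eq:weight} over the colors gives
$\int_\alpha^1\psi\le r\kappa+\sum_c\Phi(f_c)$. Together with \eqref{eq:sums},
this proves the inequality.

Equality holds exactly when each $f_c$ is the indicator function of an interval
$[s_c,T(s_c)]$. These intervals must tile $[\alpha,1]$. The leftmost one is then
$[z_0,z_1]$, the next is $[z_1,z_2]$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:transfer} and~\ref{prop:continuous}, with $\ell=0$ and
$\alpha=0$, show that every $\chi:[n]\to[r]$ satisfies
\[
M_a(\chi)\ge\gamma_r(a)n^{k+1}-(2A+1)n^k .
\]
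For the standard block coloring, $f_j$ is the indicator function of an interval
$[s,b]$ with $s\ge z_{j-1}$ and $b\le z_j+1/n$. By Lemma~\ref{lem:interval},
$\Phi(f_j)\le(g_j+1/n)^{k+1}/(k+1)$. Proposition~\ref{prop:transfer} and
\eqref{eq:sums} now give the matching upper bound.

For the second assertion, let $f_{n,1},\dots,f_{n,r}$ be the densities of
$\chi_n$. It suffices to show that every subsequence has a further subsequence
along which the conclusion holds. By weak-$*$ compactness in $L^\infty([0,1])$,
we may assume that $f_{n,c}$ converges weak-$*$ to a density $f_c$ for each $c$.
The sum of the limits is $\one_{[0,1]}$.

The products $f_{n,c}(x_1)\cdots f_{n,c}(x_k)f_{n,c}(y)$ also converge weak-$*$,
to the corresponding product for $f_c$. Indeed, they are uniformly bounded, and
their integrals over every box converge. Hence $\Phi(f_{n,c})\to\Phi(f_c)$. By
the hypothesis and Proposition~\ref{prop:transfer}, the limits give equality in
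Proposition~\ref{prop:continuous}. After permuting the colors, we therefore have
$f_j=\one_{[z_{j-1},z_j]}$ for every $j$. It follows that
\[
\sum_{j=1}^r\int_{z_{j-1}}^{z_j}f_{n,j}\longrightarrow1 ,
\]
which says that $\chi_n$ agrees with the standard block coloring on $n-o(n)$
integers.
\end{proof}

\section{Applications}\label{sec:app}

We first extend the count to arbitrary intervals of positive integers. We then
specialize to unit coefficients, and supplement the asymptotic formula for
$x_1+x_2<y$ with an exact result.

\subsection{A supersaturation consequence}

If $n\le A^r\ell$, then $\{\ell+1,\dots,n\}$ has an $r$-coloring with no
monochromatic solution of \eqref{eq:ineq}: give color $j$ to the integers in
$(A^{j-1}\ell,A^j\ell]$. The next corollary gives the number of solutions that
are forced beyond this point.

\begin{corollary}\label{cor:shifted}
Uniformly over integers $0\le\ell<n$, the minimum of $M_a(\chi)$ over all
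$r$-colorings $\chi$ of $\{\ell+1,\dots,n\}$ is
\[
\gamma_r(a)\,(n-A^r\ell)_+^{k+1}+O_{a,r}(n^k).
\]
\end{corollary}

\begin{proof}
By the preceding remark, we may assume that $\alpha=\ell/n<A^{-r}$. The lower
bound follows from Propositions~\ref{prop:transfer} and~\ref{prop:continuous}.
For the upper bound, use the blocks with endpoints $\lceil nz_j\rceil$, where
$z_j$ is given by \eqref{eq:general}. As before,
$\Phi(f_j)\le(g_j+1/n)^{k+1}/(k+1)$, and we conclude by \eqref{eq:sums} and
Proposition~\ref{prop:transfer}. The error is uniform because $0<g_j\le1$.
\end{proof}

For $\ell=0$, a uniformly random $r$-coloring has expected count
$n^{k+1}/((k+1)!\,P\,r^k)+O_a(n^k)$. The optimum is thus asymptotically
$(r/S_r)^k$ times the random value. This ratio is less than $1$ for every
$r\ge2$, and it decays exponentially in $r$.

\subsection{Polygons and the Schur inequality}

Positive numbers are the side lengths of a nondegenerate polygon exactly when the
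largest is less than the sum of the others. Theorem~\ref{thm:main} therefore has
the following geometric form.

\begin{corollary}\label{cor:polygon}
Fix $k\ge2$ and $r\ge1$. Over all $r$-colorings of $[n]$, the minimum number of
monochromatic $(k+1)$-element sets that are not the side lengths of a
nondegenerate polygon is
\[
\frac{n^{k+1}}{k!\,(k+1)!}
\Bigl(\frac{k^{(k+1)/k}-1}{k^{r(k+1)/k}-1}\Bigr)^k+O_{k,r}(n^k).
\]
\end{corollary}

\begin{proof}
Take $a=(1,\dots,1)$. Only $O_k(n^k)$ tuples have a repeated entry or satisfy
$x_1+\cdots+x_k=y$. Apart from these, each set counted here corresponds to
exactly $k!$ monochromatic solutions of \eqref{eq:ineq}.
\end{proof}

For $k=r=2$ we recover \eqref{eq:KRSS}. The first new cases are
\[
M_{(1,1)}(n,3)\sim\frac{n^3}{6(9+2\sqrt2)^2},
\qquad
M_{(1,1,1)}(n,2)\sim\frac{n^4}{24(1+3\sqrt[3]{3})^3}.
\]

For $x_1+x_2<y$, block colorings are exactly optimal, even when the sizes of the
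color classes are prescribed. This is a multicolor counterpart of the structural
result in \cite{KRSS}. Its proof is an induction of the kind used to justify the
shortest-job-first rule in scheduling. For an integer $e$, put
\[
p(e)=(e-1)_+^2,\qquad G(e)=\sum_{i\ge0}p(e-2i).
\]

\begin{proposition}\label{prop:exact}
Let $\chi$ be an $r$-coloring of an interval of integers starting at $x\ge1$,
with class sizes $0\le m_1\le\cdots\le m_r$. Put $e_j=m_j-x-\sum_{i<j}m_i$. Then
\[
M_{(1,1)}(\chi)\ge\sum_{j=1}^rG(e_j).
\]
Equality holds for the coloring by consecutive blocks of sizes $m_1,\dots,m_r$,
in this order.
\end{proposition}

\begin{proof}
Consider a class $w=w_0<w_1<\cdots<w_{q-1}$. If $j-i>w$, then $w+w_i<w_j$. So the
number of ordered solutions in this class whose smaller summand is $w$ is at
least
\begin{equation}\label{eq:least}
(q-1-w)_++2\sum_{i\ge1}(q-1-w-i)_+=p(q-w).
\end{equation}
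Equality holds if the class consists of consecutive integers. Removing least
elements one at a time, we see that a block of $q$ integers starting at $w$
contains exactly $G(q-w)$ solutions. This proves the equality statement.

We prove the inequality by induction on $\sum_jm_j$. If this sum is $0$, both
sides vanish. Otherwise, let $c$ be the color of $x$. Relabel classes of equal
size so that $c$ is the first index of its size, and delete $x$. The class sizes
remain in nondecreasing order. The number $e_j$ drops by $1$ for $j<c$, drops by
$2$ for $j=c$, and is unchanged for $j>c$. Since $G$ is nondecreasing and
$G(e)-G(e-2)=p(e)$, the claimed bound drops by at most $\sum_{j\le c}p(e_j)$. By
\eqref{eq:least}, the deletion destroys at least $p(m_c-x)$ solutions. It remains
to check that
\[
\sum_{j\le c}p(e_j)\le p(m_c-x).
\]
This is clear if $e_j\le0$ for all $j\le c$. Otherwise, let $l\le c$ be the
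largest index with $e_l>0$. As $(e_j)_+\le m_j$ for all $j$, we have
\[
m_c-x\ge m_l-x=e_l+\sum_{j<l}m_j\ge\sum_{j\le c}(e_j)_+ .
\]
The function $p$ is nondecreasing, and it is superadditive on the nonnegative
integers. This completes the induction.
\end{proof}

\end{document}
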